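\documentclass[letterpaper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ty}[1]{\mathtt{#1}}

\begin{document}
\title{Irreversible Markov Dynamics in the Full Plane for the
Six Vertex Model with Arbitrary Weights and Slopes}
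\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nicoletti and Petrov \cite{NP} introduced an irreversible growth process on
six vertex configurations. They constructed it in the full plane for one curve
of slopes of the stochastic six vertex model, where the Gibbs measures are
explicit. We construct the process for all positive vertex weights, starting
from any pure (translation invariant and ergodic) Gibbs state of interior
slope. At every time its law is a pure state of the same slope, and the height
changes at a finite mean rate.

A Mermin--Wagner type argument shows that a state is stationary as soon as its
emptiness formation probability is $O(n^{-\alpha})$ for some $\alpha>4$. With
no hypothesis on correlations, we find a stationary Gibbs measure at every
interior slope where the surface tension is strictly convex. This includes
infinitely many slopes in the conjecturally liquid region of the stochastic
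model. For weights with $c\ge\max(a,b)$, every interior slope carries a
stationary pure state.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Stationary measures of irreversible growth processes in two space dimensions
are known in only a few cases, most of which come from dimer models. Borodin
and Ferrari \cite{BF} introduced such a process on lozenge tilings. Toninelli
\cite{Ton} proved that this process and its analogue for dominoes exist in the
full plane and preserve the pure Gibbs states. See also \cite{LeT} for general
initial conditions and \cite{CT} for domino shuffling. The jumps in
\cite{Ton}, \cite{LeT} have unbounded range, so even existence requires an
argument. The known arguments use determinantal formulas or monotonicity of the
dynamics.

For the six vertex model with arbitrary weights, irreversible dynamics
preserving the Gibbs measures on a torus were found by Borodin and Bufetov
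\cite{BB} and, with different rates, by Nicoletti and Petrov
\cite[Section 8]{NP}. The passage to the full plane is posed as an open
question in \cite{BB}. For the second process it is carried out in
\cite[Theorems 5.7 and 5.8]{NP} under two restrictions. The weights must be
stochastic, and the densities $\sfs,\sft$ of vertical and horizontal edges must
satisfy
\begin{equation}\label{eq:KPZ}
\sft=\frac{\sfs}{\sfs+u-\sfs u},
\end{equation}
where $u\in(0,1)$ is the spectral parameter. The pure states with these slopes
are called \emph{KPZ states}. They restrict to Bernoulli measures on horizontal
lines \cite{Agg1}, and the proof in \cite{NP} rests on their explicit
description. The curve \eqref{eq:KPZ} and its mirror image bound a lens which
contains no slopes of pure states \cite{Agg2}. Outside the lens the states are
conjecturally liquid, and \cite[Section 2.3]{NP} asks for an extension to that
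region. We are not aware of a full plane construction for any other
non-determinantal state.

\medskip

Our \textbf{main results} concern the process of \cite{NP} with arbitrary
positive weights:
\begin{itemize}
\item The dynamics exists in the full plane when started from any pure state
with slope in $(0,1)^2$, and it maps pure states to pure states of the same
slope (Theorem~\ref{thm:exist}).
\item The mean rate at which the height of a face changes is finite in every
such state (Theorem~\ref{thm:rate}). In particular, the current is well
defined.
\item A state is stationary under a polynomial decay condition, or when it is
the only pure state with its slope. Unconditionally, stationary Gibbs measures
exist at all slopes of strict convexity of the surface tension
(Theorem~\ref{thm:stat}).
\end{itemize}

No estimates on correlations are available for a general pure state, and the
first two results use none. The Yang--Baxter equation enters through its
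infinitesimal form, Sutherland's commutation relation \cite{Sut}. We use it to
move a microscopic perturbation from the bulk of a large square to its
boundary, where the ergodic theorem is enough to bound its cost. This gives a
first moment of the jump length. A monomer--dimer description of a single strip
gives a second moment for the jumps to which the monotonicity of the height
along rows does not apply. Together these two moments imply pathwise
uniqueness.

Some questions remain open. We do not prove that \emph{every} pure state is
stationary for general weights. By our results, a counterexample would produce
a continuum of pure states with one slope, while it is expected that there is
at most one (see \cite[Section 1.1]{Agg2} for the ferroelectric case). We also
have no closed formula for the current away from \eqref{eq:KPZ}. Finally, our
statements hold for almost every initial configuration, whereas \cite{NP}
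describes its set of initial configurations explicitly.

\subsection{Main results}\label{sub:main}

Fix positive weights $a_1,a_2,b_1,b_2,c_1,c_2$, and put
\[
a=\sqrt{a_1a_2},\qquad b=\sqrt{b_1b_2},\qquad c=\sqrt{c_1c_2},\qquad
\Delta=\frac{a^2+b^2-c^2}{2ab}.
\]
In a configuration of up-right paths, a vertex has type $\ty a$ if its four
edges are all empty or all occupied, type $\ty b$ if a single path goes
straight through it, and type $\ty c$ if a single path turns there. Vertices of
type $\ty c$ are \emph{corners}. A \emph{pair} consists of two vertically
adjacent vertices, and its type lists the lower vertex first. Pairs of three
types are called \emph{seeds} and have the rates
\begin{equation}\label{eq:rates}
r(\ty{ba})=\frac{c^2}{ab},\qquad r(\ty{ca})=\frac ba,\qquad
r(\ty{bc})=\frac ab .
\end{equation}
The other types have $r=0$. Exactly one of the two horizontal edges to the
right of a seed is occupied. At rate $r$ this piece of path jumps to the other
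row, all the way to the next pair containing a corner. The middle vertical
edges of these two pairs change their occupation. These are the rules of
\cite[Section 8.2]{NP}. For stochastic weights they agree with the full plane
rules of \cite{NP} up to a constant time change.

\begin{theorem*}[Theorems \ref{thm:rate} and \ref{thm:exist} below]
Let $\mu$ be a pure state with slope $(\sfs,\sft)\in(0,1)^2$. There is a Markov
process on configurations in $\Z^2$ with the rates \eqref{eq:rates} and initial
law $\mu$. Its law $\mu P_t$ at each time is a pure state with slope
$(\sfs,\sft)$. The expected number of changes of the height at a face before
time $t$ is at most $Ct$, where $C$ depends only on the weights and on $\sfs$.
\end{theorem*}

The range of slopes is optimal. If $\sft\in\{0,1\}$, there are no seeds. If
$\sfs\in\{0,1\}$ and $0<\sft<1$, there are seeds, and all their jumps are
infinite.

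\begin{theorem*}[Theorem \ref{thm:stat} below]
Let $(\sfs,\sft)\in(0,1)^2$.
\begin{enumerate}[\rm(i)]
\item If this slope has at most countably many pure states, each of them is
stationary.
\item A pure state with this slope is stationary if, for some $\alpha>4$,
\begin{equation}\label{eq:EFP}
\mu\bigl(\text{$n$ given consecutive vertical edges of a row are all empty or
all occupied}\bigr)=O(n^{-\alpha}).
\end{equation}
\item If $(\sfs,\sft)$ is not the midpoint of a segment on which the surface
tension is affine, then some mixture of pure states with this slope is
stationary.
\item If $c\ge\max(a,b)$, then all limits of torus Gibbs measures with this
slope are stationary, and there is a stationary pure state with this slope.
\end{enumerate}
\end{theorem*}

In a KPZ state the probability in \eqref{eq:EFP} is $\sfs^n+(1-\sfs)^n$, so
(ii) includes the case treated in \cite{NP}. By Markov's inequality, (ii) also
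covers every state in which the centered height difference at horizontal
distance $n$ has a fifth moment bounded by a power of $\log n$. This is the
expected behavior of liquid states. Part (iv) covers all weights with
$\Delta\le0$, as well as square ice. In particular, it applies to the untilted
states recently shown to converge to the Gaussian free field \cite{DKLM}.

\subsection{Outline}

Section~\ref{sec:model} recalls the model and the algebraic properties of the
jumps. Section~\ref{sec:static} contains the estimates under Gibbs measures. In
Section~\ref{sec:process} we construct the process, assuming a uniqueness
statement which is proved in Section~\ref{sec:unique}.
Section~\ref{sec:stat} treats stationary measures and the current.

\subsection{Notation}

We write $e_1,e_2$ for the basis of $\Z^2$ and $|z|$ for the $\ell^1$ norm. The
square of vertices $\{1,\dots,L\}^2$ is $B_L$. The integrals of $F$ and
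$F\mathbf 1_E$ are $\mu[F]$ and $\mu[F;E]$. The largest and smallest of the
rates \eqref{eq:rates} are $\mm$ and $\beta$; note that $\beta\le1$. Constants
$C<\infty$ and $\zeta>0$ may change from line to line. Inequalities between
matrices are entrywise.

\section{Six vertex model}\label{sec:model}

In this section we fix conventions and collect the local facts used later.

\subsection{Height functions and Gibbs property}

We label a face by its lower left vertex. A \emph{height function} is a map
$h\colon\Z^2\to\Z$ on faces such that
\[
v(x,y)\coloneqq h(x-1,y)-h(x,y)\in\{0,1\},\qquad
\eta(x,y)\coloneqq h(x,y)-h(x,y-1)\in\{0,1\}.
\]
Here $v(x,y)$ and $\eta(x,y)$ are the occupations of the left and bottom sides
of the face $(x,y)$. Path configurations $\sigma$ are height functions modulo
constants. Maxima and minima of height functions are height functions. The
\emph{complementation} $h\mapsto y-x-h$ exchanges empty and occupied edges and
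preserves vertex types.

For a finite set $\Lambda$ of vertices, let $w_\Lambda(\sigma)$ be the product
of the weights $a,b,c$ of its vertices. An edge is \emph{internal} to $\Lambda$
if both its endpoints are in $\Lambda$. A measure is \emph{Gibbs} if, for each
$\Lambda$, the conditional law of the internal edges given the others is
proportional to $w_\Lambda$. The six original weights define the same Gibbs
property. Indeed, in a rectangle the boundary conditions fix the difference
between the numbers of vertices of weights $a_1$ and $a_2$, and likewise for
$b$ and $c$.

\subsection{Pure states}

Under a translation invariant measure, the vertical and horizontal edges almost
surely have densities $(\mathbf s,\mathbf t)$, which may be random. Moreover,
\begin{equation}\label{eq:linear}
h(x,y)-h(0,0)=-\mathbf s x+\mathbf t y+o(|x|+|y|)\qquad\text{almost surely},
\end{equation}
because the rescaled heights are uniformly Lipschitz and their gradients
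converge weakly by the ergodic theorem.

Let $\GG(\sfs,\sft)$ be the set of translation invariant Gibbs measures under
which $(\mathbf s,\mathbf t)=(\sfs,\sft)$ almost surely. Its ergodic elements
are the \emph{pure states} of slope $(\sfs,\sft)$. All its elements are
mixtures of these, since ergodic components of a translation invariant Gibbs
measure are Gibbs \cite[Theorem 14.17]{Geo}. Let $\GG$ be the union of the sets
$\GG(\sfs,\sft)$ over $(\sfs,\sft)\in(0,1)^2$.

We will use the standard gluing of height functions (cf.\ \cite{She}). Let
$D(x,y)=\max(-x,0)+\max(y,0)$. Given height functions $g,h$ and a finite set
$U$ of faces, put
\begin{gather*}
g^+(f)=\min_{f'\in U}\bigl(g(f')+D(f-f')\bigr),\qquad
g^-(f)=\max_{f'\in U}\bigl(g(f')-D(f'-f)\bigr),\\
h'=\max\bigl(g^-,\min(h,g^+)\bigr).
\end{gather*}
Then $h'$ is a height function equal to $g$ on $U$. Let
$\lambda(x,y)=-\sfs x+\sft y$ and $\delta=\min(\sfs,1-\sfs,\sft,1-\sft)$. Since
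$D(f)-\lambda(f)\ge\delta|f|$, we have
\begin{equation}\label{eq:glue}
h'(f)=h(f)\quad\text{whenever}\quad
\delta\operatorname{dist}(f,U)\ge|h(f)-\lambda(f)|+\max_U|g-\lambda|.
\end{equation}

\begin{lemma}\label{lem:pattern}
Let $\nu$ be a translation invariant Gibbs measure, and fix a finite piece of a
path configuration. Almost surely on the event
$(\mathbf s,\mathbf t)\in(0,1)^2$, horizontal translates of this piece occur
with positive frequency in both directions.
\end{lemma}
\begin{proof}
Let $N$ be the number of occurrences. By the ergodic theorem for the horizontal
shift, the frequency is almost surely positive on $\{N>0\}$. In particular,
$\nu(0<N<\infty)=0$. By \eqref{eq:linear} and \eqref{eq:glue}, almost every
configuration with interior slope and $N=0$ can be changed at finitely many
edges so that $0<N<\infty$. There are countably many finite changes, and each
is nonsingular by the Gibbs property. So these configurations form a null set.
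\end{proof}

\subsection{Jumps}\label{sub:jumps}

The pair $z=(x,y)$ consists of the vertices $z$ and $z+e_2$. It lies between
the faces $z-e_1$ and $z$. Pairs and faces with a given $y$ form a
\emph{strip}. The \emph{sign} of a face is
\[
\chi(x,y)\coloneqq\eta(x,y+1)-\eta(x,y)\in\{-1,0,1\}.
\]
To \emph{flip} $f$ is to add $\chi(f)$ to $h(f)$, which reverses the sign of
$f$. A \emph{run} is a maximal horizontal interval of faces with the same
nonzero sign. Let $\rho(f)$ be the length of the run containing $f$, with
$\rho(f)=0$ if $\chi(f)=0$. By Lemma~\ref{lem:pattern}, all runs are finite
almost surely under any $\mu\in\GG$.

The type of a pair and its middle edge determine all seven of its edges. So
each type has two realizations, which are complements of each other. The signs
of the adjacent faces are as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $\ty{aa},\ty{bb}$ & $\ty{ba},\ty{ab}$ & $\ty{cc}$ & $\ty{ca},\ty{bc}$
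& $\ty{ac},\ty{cb}$\\
\hline
left and right signs & $(0,0)$ & $(\pm,\pm)$ & $(\pm,\mp)$ & $(0,\pm)$
& $(\pm,0)$\\
\hline
\end{tabular}
\end{center}
When both signs are nonzero, the bottom and top edges of the pair have the same
occupation. If they are empty, then the signs $(-,-)$, $(-,+)$, $(+,+)$ give
the types $\ty{ba}$, $\ty{cc}$, $\ty{ab}$, and $(+,-)$ is impossible. If they
are occupied, the same holds with all signs reversed.

The \emph{jump} from a seed $z$ flips the face $z$ and all faces of its run to
the right of it. Denote the result by $\sigma^z$ and the number of flipped
faces by $n(z)$. The pair $z+n(z)e_1$ is the \emph{end} of the jump. The pairs
of the strip change as follows:
\begin{equation}\label{eq:changes}
\begin{aligned}
\text{seed:}\quad&\ty{ba}\to\ty{cc},\quad\ty{ca}\to\ty{bc},\quad
\ty{bc}\to\ty{ca};\\
\text{intermediate pairs:}\quad&\ty{ba}\leftrightarrow\ty{ab};\\
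\text{end:}\quad&\ty{cc}\to\ty{ab},\quad\ty{cb}\to\ty{ac},\quad
\ty{ac}\to\ty{cb}.
\end{aligned}
\end{equation}
Thus a jump exchanges corners and non-corners at the four vertices of its seed
and end, and nowhere else. Its rate is the factor by which it multiplies the
weight of the seed.

\begin{definition}
A jump is \emph{simple} if all its intermediate pairs have type $\ty{ba}$
before the jump, and \emph{compound} otherwise. The \emph{flip rate} $R(f)$ is
the sum of $r(z)$ over all seeds whose jump flips $f$.
\end{definition}

When the argument of $r,n,R,\rho$ or $\chi$ is omitted, it is the origin. By
translation invariance, $\mu[R]=\mu[rn]$ for $\mu\in\GG$.

Let $r^*$ be $r$ with the two letters of the type exchanged, so that
$r^*(\ty{ab})=r(\ty{ba})$, and so on. Define
\[
\psi(\ty a)=0,\qquad\psi(\ty c)=\frac ba-\Delta,\qquad
\psi(\ty b)=\frac{c^2}{ab}=\psi(\ty c)+\frac ab-\Delta,
\]
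and let $\psi(z)$ be the value of $\psi$ on the type of the vertex $z$. The
next lemma is a local form of the two facts behind the torus results
\cite[Lemmas 2 and 4]{BB}, \cite[Section 8.2]{NP}.

\begin{lemma}\label{lem:reverse}
Let $\sigma$ have finite runs. A jump into $\sigma$ with end $z'$ exists if and
only if $r^*(z';\sigma)>0$, and then it is unique. Its seed $z$ is the pair at
the left end of the run of the face $z'-e_1$. Its starting configuration
$\tilde\sigma$ satisfies
\begin{equation}\label{eq:balance}
w_\Lambda(\tilde\sigma)\,r(z;\tilde\sigma)=w_\Lambda(\sigma)\,r^*(z';\sigma)
\end{equation}
for any $\Lambda$ containing the pairs from $z$ to $z'$. Moreover, at every
pair,
\begin{equation}\label{eq:div}
r(z)-r^*(z)=\psi(z)-\psi(z+e_2)+\Delta\bigl(|\chi(z)|-|\chi(z-e_1)|\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The pair at the left end of a run has type $\ty{cc}$, $\ty{bc}$ or $\ty{ca}$,
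so \eqref{eq:changes} can be read backwards in exactly one way. A jump
multiplies the weight of its seed by $r$, divides that of its end by $r^*$, and
keeps the weights of the intermediate pairs. This gives \eqref{eq:balance}.

Both sides of \eqref{eq:div} change sign when the two letters are exchanged.
For $\ty{ba}$, $\ty{ca}$, $\ty{bc}$ the identity reads $c^2/ab=\psi(\ty b)$,
$b/a=\psi(\ty c)+\Delta$, and $a/b=\psi(\ty b)-\psi(\ty c)+\Delta$.
\end{proof}

By \eqref{eq:balance} and the Gibbs property, for $\mu\in\GG$ and $F\ge0$ we
have
\begin{equation}\label{eq:reverse}
\mu\Bigl[\sum_z r(z)F(z,\sigma,\sigma^z)\Bigr]
=\mu\Bigl[\sum_{z'}r^*(z')F(z,\tilde\sigma,\sigma)\Bigr],
\end{equation}
where on the right $z$ and $\tilde\sigma$ are determined by $z'$ and $\sigma$
as in the lemma.

\subsection{Infinitesimal Yang--Baxter equation}

Consider matrices indexed by $\{0,1\}^L$. Let $\mathsf X_y(\eta,\eta')=1$ if
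$\eta_y\ne\eta_{y+1}$ and $\eta'$ is obtained by exchanging these two entries,
and let $\mathsf X_y(\eta,\eta')=0$ otherwise. The XXZ Hamiltonian, up to sign,
is the symmetric matrix
\[
\HH=\sum_{y=1}^{L-1}\HH_y,\qquad
\HH_y=\mathsf X_y-\Delta\,\mathbf 1_{\eta_y\ne\eta_{y+1}},
\]
where the last term is diagonal. Note that $e^{\tau\HH}\ge0$ for $\tau\ge0$.
Let $T(\eta,\eta')$ be the weight of a column of $L$ vertices with left edges
$\eta$, right edges $\eta'$, and prescribed bottom and top edges. Put
$\kappa=\max\psi-\min\psi$.

\begin{lemma}\label{lem:suth}
For $\tau\ge0$ we have $e^{\tau\HH}T\le e^{\kappa\tau}\,Te^{\tau\HH}$.
\end{lemma}
\begin{proof}
Sutherland's relation \cite{Sut} states that
\[
(\HH_yT-T\HH_y)(\eta,\eta')=T(\eta,\eta')\,(\psi_{y+1}-\psi_y),
\]
where $\psi_y$ is the value of $\psi$ at the $y$-th vertex of the column. It is
enough to check it for $L=2$. Use the order $(10,01)$ for the two states on
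which $\HH$ acts nontrivially. If the bottom and top edges are empty, the
corresponding block of $T$ is
$\left(\begin{smallmatrix}ab&c^2\\0&ab\end{smallmatrix}\right)$, and the
commutator is $\operatorname{diag}(-c^2,c^2)$. If only the bottom edge is
occupied, the nonzero entries of $T$ are the row $T(00,\cdot)=(ac,bc)$ and the
column $T(\cdot,11)=(ac,bc)$. Those of the commutator are
$\mp c\,(b-\Delta a,\,a-\Delta b)$, respectively. Both cases agree with the
relation, and the other two follow by complementation.

Summing over $y$ gives $\HH T\le T(\HH+\kappa)$. Hence
$e^{s\HH}Te^{(\tau-s)(\HH+\kappa)}$ is nonincreasing in $s\in[0,\tau]$.
\end{proof}

\section{Estimates under Gibbs measures}\label{sec:static}

Here we bound the lengths of jumps under a measure $\mu\in\GG(\sfs,\sft)$ with
$(\sfs,\sft)\in(0,1)^2$.

\subsection{Moving the right boundary}

Sample $\sigma$ from $\mu$, and let $\eta^0=(\eta(L,y))_{y=1}^L$ be its right
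boundary condition for $B_L$. Let $Z(\eta)$ be the partition function in $B_L$
with right boundary condition $\eta$ and the other three sides taken from
$\sigma$. Define
\[
\mathcal Z(\tau)\coloneqq\frac1{Z(\eta^0)}\sum_\eta Z(\eta)\,
e^{\tau\HH}(\eta,\eta^0).
\]

\begin{lemma}\label{lem:harnack}
There is a constant $C_*$, depending only on the weights and on $\sfs$, with
the following property. For each $\theta>0$, with probability tending to $1$ as
$L\to\infty$,
\[
\log\mathcal Z(\tau)\le C_*\tau L+\theta L^2\qquad\text{for all }\tau\ge0.
\]
\end{lemma}
\begin{proof}
Only those $\eta$ with the same sum as $\eta^0$ contribute. Such an $\eta$ is
the sequence of increments of a height profile $g(y)$ which equals $h(L,y)$
outside $0<y<L$. Put $d_y=|g(y)-h(L,y)|$ and $d(\eta)=\sum_yd_y$. We extend $g$
to a height function on a half plane by
\[
h'(L+n,y)=\max\bigl(g(y)-n,\ \min(h(L+n,y),\,g(y))\bigr),\qquad n\ge0.
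\]
It equals $h$ outside $0<y<L$.

Fix $\theta'>0$ and let $\delta=\frac12\min(\sfs,1-\sfs)$. By
\eqref{eq:linear}, with probability tending to $1$ we have
\[
\delta n\le h(L,y)-h(L+n,y)\le(1-\delta)n
\qquad\text{for all }0<y<L,\ n\ge\theta'L.
\]
Then $h'(L+n,y)=h(L+n,y)$ for $n\ge n_y\coloneqq\lceil\theta'L+d_y/\delta\rceil$.
Let $\Gamma$ be the set of vertices with $x>L$ touching a face $(L+n,y)$ with
$0<y<L$ and $0\le n<n_y$. It depends only on $(\eta,\eta^0)$, so there are at
most $4^L$ such sets. Also $|\Gamma|\le4(\theta'L^2+L+d(\eta)/\delta)$.

For a fixed $\Gamma$, at most $4|\Gamma|$ edges are internal to
$B_L\cup\Gamma$ but not to $B_L$. Let $p_\Gamma(\sigma)$ be the conditional
probability that they take the values they have in $\sigma$, given the edges
not internal to $B_L\cup\Gamma$. Counting the possible values gives
$\mu(p_\Gamma\le\varepsilon)\le16^{|\Gamma|}\varepsilon$. So, except with
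probability $(4/5)^L$, we have $p_\Gamma\ge16^{-|\Gamma|}5^{-L}$ for all our
sets $\Gamma$.

On the other hand, $h'$ extends every filling counted by $Z(\eta)$ to a filling
of $B_L\cup\Gamma$ with the boundary conditions of $\sigma$. The Gibbs property
therefore gives
\[
p_\Gamma(\sigma)\le\frac{w_\Gamma(h)\,Z(\eta^0)}{w_\Gamma(h')\,Z(\eta)}.
\]
Taking $\theta'$ small, we obtain
$Z(\eta)/Z(\eta^0)\le\exp(\theta L^2+Cd(\eta))$ for all $\eta$ and large $L$.
One exchange of neighboring entries changes $d$ by $1$. Expanding the
exponential, we get
\[
\sum_\eta e^{Cd(\eta)}e^{\tau\HH}(\eta,\eta^0)
\le e^{|\Delta|\tau L}\sum_{k\ge0}\frac{(\tau Le^C)^k}{k!},
\]
and we may take $C_*=|\Delta|+e^C$.
\end{proof}

\subsection{Finiteness of the flip rate}

\begin{theorem}\label{thm:rate}
We have $\mu[R]\le2(|\Delta|+\kappa+C_*)$.
\end{theorem}
\begin{proof}
Fix $\ell\ge1$ and $\varepsilon>0$. Let $R_\ell(x,y)$ be the part of $R(x,y)$
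coming from seeds $(x',y)$ with $x-\ell<x'\le x$. Take $L$ divisible by
$2\ell$, and put $\tau=\varepsilon L/\ell$.

The partition function $Z(\eta^0)$ is a matrix element of a product
$T_1\cdots T_L$ of column matrices. Insert $e^{\varepsilon\HH}$ after every
$\ell$-th factor, and let $\tilde Z$ be the same matrix element of the new
product. Moving all inserted factors to the right by Lemma~\ref{lem:suth}, we
find
\begin{equation}\label{eq:upper}
\tilde Z/Z(\eta^0)\le e^{\kappa\tau L}\mathcal Z(\tau).
\end{equation}

For a lower bound, we use
$e^{\varepsilon\HH}\ge e^{-|\Delta|\varepsilon L}
\prod_{y\text{ odd}}(1+\varepsilon\mathsf X_y)$. The insertions cut $B_L$ into
slabs of width $\ell$. Let $U$ be the set of the $L^2/2\ell$ faces $(x,y)$ with
$x\in\{\ell,2\ell,\dots,L\}$ and $y\in\{1,3,\dots,L-1\}$. Take a filling
counted by $Z(\eta^0)$ and a subset of $U$. For each face $f$ of the subset,
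choose a seed contributing to $R_\ell(f)$, and perform its jump inside its slab
only. These operations involve disjoint sets of vertices. Each multiplies the
weight by $r$ and exchanges two edges on the right boundary of a slab.

The result is a sequence of fillings of slabs which contributes to $\tilde Z$
with one factor $\varepsilon$ per jump. It determines all our choices. Indeed,
the exchanges show which faces were chosen, and the corresponding seed is the
last pair of its strip in the slab that contains a corner. Therefore,
\begin{equation}\label{eq:lower}
\tilde Z/Z(\eta^0)\ge e^{-|\Delta|\tau L}\,
\mu\Bigl[\prod_{f\in U}\bigl(1+\varepsilon R_\ell(f)\bigr)\Bigm|
\text{boundary of }B_L\Bigr].
\end{equation}

Combine \eqref{eq:upper} and \eqref{eq:lower} with Jensen's inequality and
Lemma~\ref{lem:harnack}. With probability tending to $1$, the conditional mean
of $\sum_{f\in U}\log(1+\varepsilon R_\ell(f))$ is at most
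$(|\Delta|+\kappa+C_*)\tau L+\theta L^2$. It is always $O(L^2)$. Taking
expectations, and letting $L\to\infty$ and then $\theta\to0$, we get
\[
\mu\bigl[\log(1+\varepsilon R_\ell)\bigr]
\le2\varepsilon(|\Delta|+\kappa+C_*).
\]
It remains to divide by $\varepsilon$, let $\varepsilon\to0$, and then let
$\ell\to\infty$.
\end{proof}

\subsection{A single strip as a monomer--dimer model}

Fix a strip and condition on the height differences between all faces outside
it. This determines $|\chi|$ in the strip, and the heights of the faces with
$\chi=0$. By Lemma~\ref{lem:pattern}, the other faces form finite intervals. By
the Gibbs property, the signs in each interval have the law given by the vertex
weights. We write $\PP$ for this conditional law.

Consider an interval with at least two faces. Split the pairs between its faces
into \emph{blocks}, which are maximal groups of consecutive pairs whose bottom
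edges have the same occupation. The \emph{cells} of the interval are its left
outer pair, its blocks, and its right outer pair. Number them from left to
right, and let $\ell_i$ be the number of pairs in cell $i$.

Give each face between two cells a reference sign, so that a block with empty
bottom edges has $-$ on its left and $+$ on its right, and a block with
occupied bottom edges has the opposite signs. Join two adjacent cells by a
\emph{dimer} if the face between them does not have its reference sign. By
Section~\ref{sub:jumps}, the dimers form a matching, and there are three
possibilities for a block of size $\ell$:
\begin{itemize}
\item it is matched to the right, and all its pairs have type $\ty{ba}$;
\item it is matched to the left, and all its pairs have type $\ty{ab}$;
\item it is unmatched, and consists of $q-1$ pairs $\ty{ba}$, one pair
$\ty{cc}$, and $\ell-q$ pairs $\ty{ab}$, where $q$ is uniform in
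$\{1,\dots,\ell\}$.
\end{itemize}
So the probability of a matching is proportional to the product of the weights
of its unmatched cells. This weight is $\ell_ic^2/ab$ for a block, and $a/b$ or
$b/a$ for an outer cell. In all cases it is at least $\beta\ell_i$.

\begin{proposition}\label{prop:compound}
There is a constant $C$ depending only on the weights such that
\[
\mu\bigl[r\,n^2;\ \text{the jump from the origin is compound}\bigr]
\le C(1+\mu[R]).
\]
\end{proposition}
\begin{proof}
The seed and the end of a compound jump lie in different cells $i<j$. Let
$E_{ij}$ be the event that some jump goes from cell $i$ to cell $j$. On this
event, cell $i$ is outer or is matched to the right, cell $j$ is outer or
unmatched, and all cells between them are matched. This leaves at most two
possible matchings of the cells $i,\dots,j$, and no dimer joins these cells to
others.

Fix one of these matchings and a cell $p\in[i,j]$. Remove the dimers covering
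$i$ and $p$, if there are any. This multiplies the weight by at least
$\beta^4\ell_i$, because $\ell_i=1$ if $i$ is unmatched. Then remove an
arbitrary subset of the other dimers in $[i,j]$. Each removal contributes a
factor of at least $\beta^2$, and the resulting matchings are distinct. Hence
\begin{equation}\label{eq:dimer}
\ell_i\,\PP(E_{ij})\le C(1+\beta^2)^{-(j-i)/2}\,\PP(p\text{ is unmatched}).
\end{equation}

The jumps from cell $i$ to cell $j$ have total rate at most $\mm\ell_i$, and
each satisfies $n^2\le(j-i+1)\sum_{p=i}^j\ell_p^2$. Let the seed of each such
jump send the mass $r\,(j-i+1)\ell_p^2$ to the first pair of every cell
$p\in[i,j]$. By \eqref{eq:dimer}, the conditional mean of the mass received by
cell $p$ is at most $C\ell_p^2\,\PP(p\text{ is unmatched})$.

In an unmatched block, the sum of $r(z)n(z)$ over its seeds is
$\frac{c^2}{ab}\binom q2$, which has mean $\frac{c^2}{6ab}(\ell_p^2-1)$. So the
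conditional mean of the mass received is at most that of
$C\sum_z(1+r(z)n(z))$, where $z$ runs over the pairs of the cell. Translation
invariance now bounds the mean mass sent by a pair by $C(1+\mu[rn])$.
\end{proof}

\begin{lemma}\label{lem:EFP}
If \eqref{eq:EFP} holds with $\alpha>4$, then $\mu[\rho^4]<\infty$.
\end{lemma}
\begin{proof}
Removing dimers as above, we see that $k$ prescribed consecutive blocks are all
matched with conditional probability at most $Ce^{-\zeta k}$. If $\rho>2n$,
then the $n$ pairs on one side of the face $0$ lie inside its run. If they meet
at least $k+2$ blocks, then the $k$ blocks following the first one are matched.
Otherwise their bottom edges contain a constant stretch of length at least
$n/(k+1)$. This stretch contains one of $O(k)$ fixed intervals of length
$\lfloor n/(2k+2)\rfloor$. Thus
\[
\mu(\rho>2n)\le Ce^{-\zeta k}+Ck\,(n/k)^{-\alpha},
\]
and it remains to take $k=\lceil\log^2n\rceil$.
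\end{proof}

\section{Markov process in the full plane}\label{sec:process}

In this section we obtain the full plane dynamics as a limit of truncated ones.

\subsection{Formulations}

The \emph{clocks} are a Poisson process $\Pi$ of unit intensity on
$\Z^2\times(0,\infty)\times[0,\mm]$. A point $(z,t,\omega)$ of $\Pi$ is a
\emph{ring} at the pair $z$ at time $t$, with mark $\omega$.

\begin{definition}\label{def:solution}
Let $\phi\colon\Z^2\to[0,1]$. A \emph{$\phi$-solution} is a right continuous
process $h_t$ of height functions, with configurations $\sigma_t$, such that:
\begin{itemize}
\item the rings after time $t$ are independent of the process and the clocks up
to time $t$;
\item a ring $(z,t,\omega)$ causes the jump from $z$ if and only if
$\omega<\phi(z)\,r(z;\sigma_{t-})$;
\item these jumps are finite, each face is flipped finitely many times in
finite time, and the heights change in no other way.
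\end{itemize}
For $\phi\equiv1$ we speak of a \emph{solution}. A solution is \emph{regular}
if the joint law of $(\sigma_t)_{t\ge0}$ and $\Pi$ is translation invariant,
the law of $\sigma_0$ belongs to $\GG$, and the law of each $\sigma_t$ is
Gibbs.
\end{definition}

For a regular solution, $\sup_{t\le T}|h_t(f)-h_0(f)|$ is finite and its law
does not depend on $f$. Apply this on a finite net, and use \eqref{eq:linear}
and the Lipschitz property. We get
\begin{equation}\label{eq:flat}
\frac1k\sup_{t\le T}\ \max_{|x|,|y|\le k}
\bigl|h_t(x,y)-h_0(0,0)+\sfs x-\sft y\bigr|\to0\qquad\text{in probability},
\end{equation}
where $(\sfs,\sft)$ is the initial slope. In particular, the law of $\sigma_t$
stays in $\GG(\sfs,\sft)$, and the bounds of Theorem~\ref{thm:rate} and
Proposition~\ref{prop:compound} hold uniformly in time.

\begin{theorem}[Existence]\label{thm:exist}
For every $\mu\in\GG$ there is a regular solution with initial law $\mu$. It is
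unique in law, and it is a measurable function of $(\sigma_0,\Pi)$. It is a
Markov process whose transition kernels $P_t$ can be chosen independently of
$\mu$. If $\mu$ is a pure state, then $\mu P_t$ is a pure state of the same
slope.
\end{theorem}

\begin{proposition}[Pathwise uniqueness]\label{prop:unique}
Two regular solutions on one probability space, with the same initial
configuration and the same clocks, coincide almost surely.
\end{proposition}

Nothing more is assumed here about the joint law of the two solutions. We prove
Proposition~\ref{prop:unique} in Section~\ref{sec:unique}.

\subsection{Passing to the limit}

An \emph{approximating sequence} is a sequence of $\phi^j$-solutions
$(\sigma^j,\Pi^j)$ with two properties. First, $\PP(\phi^j(z)=1)\to1$ for each
$z$, where $\phi^j$ may be random but is chosen at time $0$. Second, the total
variation distance between the law of $(\sigma^j,\Pi^j)$ and any fixed
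translate of it tends to $0$. Let $N^j(f,T)$ be the largest length of a jump
which flips $f$ before time $T$.

\begin{lemma}\label{lem:limit}
Suppose that $(N^j(f,T))_j$ is tight for all $f$ and $T$. Then along a
subsequence the clocks and the configurations at fixed times converge jointly
in law to those of a translation invariant solution.
\end{lemma}
\begin{proof}
Record the initial configuration, the indicators of $\phi^j(z)=1$, and the
numbers $N^j(f,T)$ for integer $T$. For the $i$-th ring at each pair, also
record its time, its mark, and the sign and length of the jump it causes, if
any. This is a countable family of tight random variables. Passing to a
subsequence and using the Skorokhod representation, we may assume that they all
converge almost surely. Define $h_t$ by applying the limiting jumps to the
limiting initial configuration.

Fix a finite set of faces and an integer $T$. Since the numbers $N^j(f,T)$
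stabilize, the jumps touching this set before time $T$ come from a fixed finite
set of rings. Almost surely the limiting times are distinct and are not
integers, and the limiting marks are not values of $r$. So for large $j$ our
faces go through the same sequence of states under $h^j$ and under $h$. Hence
$h$ obeys the jump rules, and $\sigma^j_t\to\sigma_t$ almost surely for each
fixed $t$. Translation invariance and the independence of future rings pass to
the limit.
\end{proof}

Let $I^j_K(f,T)$ be the number of jumps before time $T$ which flip exactly one
of the faces $f$ and $f+Ke_1$. The next lemma plays the role of the
Annihilation-Jump estimate of \cite[Section 6]{NP}. As there, the point is that
corners disappear at a bounded rate per corner.

\begin{lemma}\label{lem:corners}
Suppose that the laws of $\sigma^j_0$ converge to some $\mu\in\GG$, and that
for each $T$,
\begin{equation}\label{eq:influx}
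\sup_f\ \limsup_{j\to\infty}\ \E I^j_K(f,T)=o(K),\qquad K\to\infty.
\end{equation}
Then the hypothesis of Lemma~\ref{lem:limit} holds.
\end{lemma}
\begin{proof}
Let $Y_t$ be the number of corners in the window
$\{x+1,\dots,x+K\}\times\{y\}$. By \eqref{eq:changes}, it can decrease in two
ways only. A jump whose seed contains a corner of the window decreases it by at
most $2$. A jump which starts to the left of the window and ends in it
decreases it by at most $1$. The number of jumps of the second kind is at most
$I=I_K^j((x,y),T)+I_K^j((x,y-1),T)$.

Rings at pairs containing a corner of the window occur at rate $2\mm Y_t$. Let
$M_t$ be their compensated counting process. Then
\[
e^{4\mm t}Y_t\ge Y_0-2\int_0^te^{4\mm s}\,dM_s-e^{4\mm T}I,\qquad t\le T.
\]
By Doob's inequality, the supremum of the integral is $O(\sqrt K)$ in $L^2$. By
Lemma~\ref{lem:pattern}, $Y_0/K$ has a positive limit under $\mu$. Letting
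$j\to\infty$ and then $K\to\infty$, we see that with probability tending to $1$
the window contains a corner at all times $t\le T$. The estimate does not
depend on the position of the window. If the two windows immediately to the
left and to the right of $f$ always contain corners, then $N^j(f,T)\le2K$.
\end{proof}

\subsection{Truncated dynamics}

Fix $\mu\in\GG(\sfs,\sft)$. The \emph{truncated dynamics} is the
$\phi$-solution started from $\mu$, where $\phi$ is the indicator of the pairs
contained in $B_L$. It is well defined, since its total rate is bounded and all
runs stay finite. Let $\sigma^L$ be this process seen from an independent
uniform point of $B_L$. This is an approximating sequence with initial law
$\mu$. Let $\mu^L_t$ be the law of $\sigma^L_t$, and let $\mathcal L_t$ be the
compact set of its limit points as $L\to\infty$. These limit points are
translation invariant.

\begin{lemma}\label{lem:gibbs}
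Every measure in $\mathcal L_t$ is Gibbs.
\end{lemma}
\begin{proof}
Jumps propagate only to the right. Hence the restriction of the truncated
dynamics to the edges touching $B_L$ is a finite Markov chain, in which the
left, bottom, and top boundary conditions stay fixed. Let $G$ be its generator.
Condition on the initial boundary conditions, and let $p_t$ be the law at time
$t$. Write $\eta$ for the right boundary of a state $\sigma$, and set
\[
m_t(\sigma)=w_{B_L}(\sigma)F_t(\eta),\qquad
F_t(\eta)=e^{t\HH}(\eta,\eta^0)/Z(\eta^0).
\]
Then $m_0=p_0$, and $m_t$ has total mass $\mathcal Z(t)$.

Consider the flow of $m_t$ into $\sigma$. By Lemma~\ref{lem:reverse}, jumps
ending in $B_L$ contribute at most $m_t(\sigma)\sum_zr^*(z)$, the sum being
over the pairs in $B_L$. In each strip $y$, at most one jump into $\sigma$
crosses the right boundary. It multiplies $w_{B_L}$ by its own rate, so it
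contributes $w_{B_L}(\sigma)(\mathsf X_yF_t)(\eta)$. By \eqref{eq:div}, the sum
$\sum_z(r^*(z)-r(z))$ telescopes and is $O(L)$. The diagonal of $\HH$ is also
$O(L)$. Therefore $m_tG\le\partial_tm_t+CLm_t$, and the forward equation gives
\begin{equation}\label{eq:domination}
p_t\le e^{CLt}m_t.
\end{equation}

Let $F$ be a local function, let $\gamma_\Lambda$ be the Gibbs kernel of a
finite set $\Lambda$, and put $\Phi=F-\gamma_\Lambda F$. Let $S$ be the sum of
the translates of $\Phi$ lying inside $B_L$. Split them into a bounded number
of families of well separated translates. Under any Gibbs measure on $B_L$, the
members of one family are independent and centered given the edges not internal
to the corresponding translates of $\Lambda$. By Hoeffding's inequality,
$|S|>\theta L^2$ has probability at most $Ce^{-\zeta\theta^2L^2}$, uniformly in
the boundary conditions.

Since $m_t$ is a positive combination of such Gibbs measures,
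\eqref{eq:domination} yields
\[
p_t(|S|>\theta L^2)\le C\mathcal Z(t)\,e^{CLt-\zeta\theta^2L^2}.
\]
By Lemma~\ref{lem:harnack}, this tends to $0$ in probability for every
$\theta>0$. So $\mu^L_t[\Phi]\to0$, which is the Gibbs property of the limit
points.
\end{proof}

The measures in $\mathcal L_t$ might a priori have components with
$\mathbf s\in\{0,1\}$, where runs are infinite. We exclude this by Gronwall's
inequality.

\begin{lemma}\label{lem:gronwall}
The sequence $\sigma^L$ satisfies \eqref{eq:influx}.
\end{lemma}
\begin{proof}
A jump of length $n$ is counted in $I_K(f,t)$ for $2\min(n,K)$ faces $f$, and
$n(z)\le\rho(z)$. Averaging over the random origin gives
\begin{equation}\label{eq:qK}
\limsup_{L\to\infty}\frac{\E I^L_K(f,t)}K\le2\mm\int_0^tq_K(s)\,ds,\qquad
q_K(t)\coloneqq\limsup_{L\to\infty}\mu^L_t\bigl[\min(\rho/K,1)\bigr].
\end{equation}
The functions $q_K$ decrease to a limit $q$. It suffices to show that $q=0$.

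The function $\min(\rho/K,1)$ is local, so $q_K(t)$ is its integral against
some $\nu_K\in\mathcal L_t$. By monotonicity in $K$, a limit point
$\nu\in\mathcal L_t$ of the $\nu_K$ satisfies $\nu(\rho=\infty)\ge q(t)$. By
Lemmas~\ref{lem:pattern} and~\ref{lem:gibbs}, runs are $\nu$-almost surely
finite when the slope is interior. If $\mathbf t\in\{0,1\}$, there are no runs.
Hence
\[
q(t)\le\nu(\mathbf s\in\{0,1\})
\le\frac{\nu[\,|\mathbf s-\sfs|\,]}{\min(\sfs,1-\sfs)}.
\]
Now let $S_K=(h(0,0)-h(K,0))/K$. It converges to $\mathbf s$ under $\nu$ and to
$\sfs$ under $\mu$. Also
$|S_K(\sigma^L_t)-S_K(\sigma^L_0)|\le I^L_K(0,t)/K$. So \eqref{eq:qK} gives
$\nu[\,|\mathbf s-\sfs|\,]\le2\mm\int_0^tq(s)\,ds$. Thus
$q(t)\le C\int_0^tq(s)\,ds$ for all $t$, and $q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

By Lemmas~\ref{lem:limit}--\ref{lem:gronwall}, every subsequence of $\sigma^L$
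has a further subsequence converging to a regular solution with initial law
$\mu$.

We now argue as Yamada and Watanabe \cite{YW}. Realize two regular solutions
with initial law $\mu$ on one space, with the same $(\sigma_0,\Pi)$ and
conditionally independent given it. By Proposition~\ref{prop:unique}, they
coincide. So the law $\PP_\mu$ of the solution is unique, and the whole
sequence $\sigma^L$ converges to it. Moreover, the solution is a measurable
function of $(\sigma_0,\Pi)$. This function almost surely commutes with
translations, because the joint law is invariant. If $\mu$ is ergodic, then so
is $(\sigma_0,\Pi)$, since $\Pi$ is mixing. Hence the law of $\sigma_t$ is
ergodic.

The process after time $s$ is again a regular solution. So it is a function of
$\sigma_s$ and of the rings after time $s$, which are independent of the past.
This is the Markov property.

Finally, $\PP_\mu$ is a Borel function of $\mu$, being a limit of such
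functions. By uniqueness, it commutes with the ergodic decomposition. Choose
versions $P^\mu_t(\sigma,\cdot)$ of the conditional law of $\sigma_t$ given
$\sigma_0$ which are jointly Borel in $(\mu,\sigma)$. Let $\Omega$ be the set
of configurations whose empirical measure $\mu_\sigma$ exists and is a pure
state in $\GG$. It has full measure under every $\mu\in\GG$, and we put
$P_t(\sigma,\cdot)=P_t^{\mu_\sigma}(\sigma,\cdot)$ for $\sigma\in\Omega$.
\qed

\section{Proof of Proposition \ref{prop:unique} via chains of disagreements}
\label{sec:unique}

As in \cite{Ton} and \cite[Section 5.4]{NP}, we trace a disagreement backwards
in time. Unlike there, we have no logarithmic bound on the lengths of jumps. We
use instead that the rings along the trace are almost monotone in space and
time. Such sequences are counted as in Hammersley's problem \cite{Ham}; they
also appear in the lozenge dynamics \cite{LeT}.

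\subsection{Chains of disagreements}

Let $h,h'$ be the two solutions, with $h_0=h_0'$. Let $\tau(f)$ be the first
time at which they differ at the face $f$. Almost surely no two rings are
simultaneous.

\begin{lemma}\label{lem:step}
Let $f=(x,y)$ and $\tau(f)<\infty$. At time $\tau(f)$, a jump from some pair
$(\xi,y)$ flips $f$ in one of the solutions. There is a face $f'=(x',y')$ with
\[
\tau(f')<\tau(f),\qquad|y'-y|\le1,\qquad\xi-1\le x'\le x.
\]
If this jump is simple, we may take $x'\le\xi$.
\end{lemma}
\begin{proof}
Suppose that the jump occurs in $h$, and consider all heights just before it.
The effect of the ring on $f$ is determined by its mark and by the heights on
$[\xi-1,x]\times[y-1,y+1]$. So $h$ and $h'$ differ somewhere in this rectangle.

Let the jump be simple. By complementation we may assume that $\chi(f)=-1$ in
$h$. The intermediate pairs then have no occupied vertical edges. So for some
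$k$, on $[\xi,x]$ the function $h$ equals $k$, $k+1$, $k+1$ in the strips
$y-1$, $y$, $y+1$. Suppose that $h'=h$ in the columns $\xi-1$ and $\xi$ of the
rectangle. The function $h'(\cdot,y)$ is monotone and $h'(f)=h(f)$, so it
equals $k+1$ on $[\xi,x]$. On the same interval,
\[
k+1=h'(\cdot,y)\le h'(\cdot,y+1)\le h'(\xi,y+1)=k+1,
\]
\[
k=h'(\cdot,y)-1\le h'(\cdot,y-1)\le h'(\xi,y-1)=k.
\]
Thus $h'=h$ on the whole rectangle, which is a contradiction.
\end{proof}

Fix $T$. We will show that $\PP(\tau(0)\le T)=0$; the same proof applies to any
face. On this event, iterating Lemma~\ref{lem:step} gives an infinite sequence
of faces $f_i=(x_i,y_i)$, with $f_0=0$ and strictly decreasing times
$\tau(f_i)$. Denote the corresponding jumps by $\mathcal J_i$ and their seeds
by $(\xi_i,y_i)$. These jumps are distinct, and $\mathcal J_i$ flips all faces
$(x,y_i)$ with $x_{i+1}<x\le x_i$.

\subsection{Three likely events}

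Fix an even integer $A>24^2\cdot6e\mm T$, and put $\theta=1/(4A)$. For a large
integer $k$, let
\[
N=Ak,\qquad Q=[-k^2,0]\times[-N,N].
\]
Call a jump \emph{long} if its length is at least $\theta k$. In the next lemma
we count the jumps of both solutions before time $T$.

\begin{lemma}\label{lem:events}
The following events have probability tending to $1$ as $k\to\infty$.
\begin{enumerate}[\rm(E1)]
\item The long compound jumps which flip a face of $Q$ have total length at
most $k^2/4$.
\item The faces of $Q$ flipped by long simple jumps occupy at most $k^2/4$
columns.
\item Let $0\le j_0\le\dots\le j_{N-1}\le k$ be any integers, and let
$y_0=0,y_1,\dots,y_{N-1}$ be any walk with steps in $\{-1,0,1\}$. Then one
cannot find $N/2$ indices $i$ and rings at pairs $(\xi_i,y_i)$, with
$-(j_i+2)k<\xi_i\le-(j_i-1)k$, whose times lie in $[0,T]$ and strictly decrease
in $i$.
\end{enumerate}
\end{lemma}
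\begin{proof}
For (E1) and (E2) we treat each solution separately. Let $\mu_t$ be its law at
time $t$. In a given strip, a jump of length $n$ meets $Q$ for $k^2+n$
positions of the seed. So the mean total length in (E1) is at most
\[
(2N+1)\Bigl(\frac k\theta+1\Bigr)
\int_0^T\mu_t\bigl[r\,n^2;\ \text{compound},\ n\ge\theta k\bigr]\,dt.
\]
This is $o(k^2)$ by Theorem~\ref{thm:rate}, Proposition~\ref{prop:compound},
and dominated convergence.

Just before a simple jump, the height has horizontal slope $0$ or $-1$ along
the flipped faces. Since $0<\sfs<1$, it follows from \eqref{eq:flat} that with
probability tending to $1$ no long simple jump flips a face of
$\{0\}\times[-N,N]$. By translation invariance, the mean number of columns in
(E2) is $o(k^2)$.

In (E3) there are at most $4^N$ sequences $(j_i)$, at most $3^N$ walks, and at
most $2^N$ sets of indices. For each choice, the mean number of suitable
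sequences of rings is at most
\[
\frac{(3k\mm T)^{N/2}}{(N/2)!}\le\Bigl(\frac{6e\mm T}A\Bigr)^{N/2}.
\]
By the choice of $A$, the union bound tends to $0$.
\end{proof}

\subsection{Completing the proof}

Suppose that (E1)--(E3) hold and that the sequence $(f_i)$ exists.

First assume that $x_N\ge-k^2$, so that $f_0,\dots,f_N\in Q$. By (E1), at most
$k/4$ of the jumps $\mathcal J_0,\dots,\mathcal J_{N-1}$ are compound and longer
than $k$. For all the others, Lemma~\ref{lem:step} gives
$|\xi_i-x_{i+1}|\le k$. With $j_i=\lfloor-x_{i+1}/k\rfloor$, this contradicts
(E3).

So there is a first index $M\le N$ with $x_M<-k^2$. The intervals
$(x_{i+1},x_i]$ with $i<M$ cover all $k^2+1$ columns of $Q$. Jumps which are
not long cover at most $N\theta k=k^2/4$ of them. Long compound jumps cover at
most $k^2/4$ by (E1), and long simple jumps cover at most $k^2/4$ by (E2). This
is again a contradiction. Letting $k\to\infty$, we get $\PP(\tau(0)\le T)=0$.
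\qed

\section{Stationary measures and current}\label{sec:stat}

\subsection{Formulations}

For a translation invariant measure $\nu$, let $\mathcal F(\nu)$ be its entropy
per vertex plus the mean logarithm of the weight of a vertex. This functional
is upper semicontinuous, and it equals the average of its values on the ergodic
components. The \emph{surface tension}
\[
\Sigma(\sfs,\sft)\coloneqq-\max\bigl\{\mathcal F(\nu)\colon
\nu[\mathbf s]=\sfs,\ \nu[\mathbf t]=\sft\bigr\}
\]
is a convex function on $[0,1]^2$. Call a slope \emph{extremal} if it is not
the midpoint of a nondegenerate segment on which $\Sigma$ is affine. A measure
$\mu\in\GG$ is \emph{stationary} if $\mu P_t=\mu$ for all $t$.

\begin{theorem}[Stationarity]\label{thm:stat}
Let $(\sfs,\sft)\in(0,1)^2$.
\begin{enumerate}[\rm(i)]
\item If this slope has at most countably many pure states, each of them is
stationary.
\item If $\mu\in\GG(\sfs,\sft)$ and $\mu[\rho^4]<\infty$, then $\mu$ is
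stationary. In particular, this holds under \eqref{eq:EFP} with $\alpha>4$.
\item If the slope is extremal, then $\GG(\sfs,\sft)$ contains a stationary
measure.
\item Let $c\ge\max(a,b)$. Take Gibbs measures with fixed numbers of horizontal
and vertical paths on tori whose sides tend to infinity, with densities tending
to $(\sfs,\sft)$. Every weak limit point belongs to $\GG(\sfs,\sft)$ and is
stationary, and so are almost all of its ergodic components.
\end{enumerate}
\end{theorem}

Part (i) follows at once from Theorem~\ref{thm:exist}. The map
$t\mapsto\mu P_t$ is weakly continuous, and its values are pure states of the
given slope. A countable connected metric space is a single point.

By the compensation formula, the \emph{current} in a stationary state is
\[
J(\mu)\coloneqq\frac1t\,\E\bigl(h_t(0,0)-h_0(0,0)\bigr)=\mu[\chi R].
\]
By Theorem~\ref{thm:rate}, this integral converges absolutely. For KPZ states
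it is evaluated in \cite[Theorem 7.1]{NP}.

\subsection{A Mermin--Wagner argument}

Here we prove part (ii). The dynamics acts on Gibbs measures like a continuous
symmetry, and we show that this symmetry is not broken. As in the proofs of the
Mermin--Wagner theorem \cite{MW}, \cite{FP}, \cite{KLS}, we apply it with a
slowly varying strength.

For a finitely supported $\phi\colon\Z^2\to[0,1]$, put
$\nabla_i\phi(f)=\phi(f+e_i)-\phi(f)$ and
$\mathcal D(\phi)=\sum_{i,f}(\nabla_i\phi(f))^2$. The generator of the
$\phi$-solution is
\[
G_\phi F(\sigma)=\sum_z\phi(z)\,r(z)\bigl(F(\sigma^z)-F(\sigma)\bigr).
\]

\begin{lemma}\label{lem:MW}
Let $\mu\in\GG$ and $\mu[\rho^4]<\infty$. Then $\mu G_\phi=V\mu$ for a function
$V$ with $\mu[V^2]\le C\mathcal D(\phi)$, where $C$ does not depend on $\phi$.
\end{lemma}
\begin{proof}
By \eqref{eq:reverse}, we have
$V=\sum_{z'}\phi(z)r^*(z')-\sum_z\phi(z)r(z)$, where in the first sum $z$ is
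the seed determined by $z'$. Write $\phi(z')-\phi(z)$ as the sum of
$\nabla_1\phi$ over the flipped faces, and sum \eqref{eq:div} by parts. This
gives
\[
V=\sum_{i,f}\nabla_i\phi(f)\,j_i(f),\qquad
j_1(f)=\Delta|\chi(f)|-R^*(f),\qquad j_2(f)=-\psi(f+e_2).
\]
Here $R^*(f)\le\mm\rho(f)$ is the sum of $r^*$ over the jumps into $\sigma$
which flip $f$. Thus $V\in L^2(\mu)$, and \eqref{eq:reverse} may be applied to
$V$ itself. By translation invariance,
\begin{equation}\label{eq:V2}
\mu[V^2]=\mu[G_\phi V]=\sum_{i,z}K_i(z)\sum_f\nabla_i\phi(f)\,\phi(f+z),
\end{equation}
where $K_i(z)=\mu[r(z)(j_i(0;\sigma^z)-j_i(0;\sigma))]$. We have
\[
\sum_f\nabla_i\phi(f)\,\phi(f)=-\frac12\sum_f(\nabla_i\phi(f))^2,\qquad
\|\phi(\cdot+z)-\phi\|_{\ell^2}\le|z|\,\mathcal D(\phi)^{1/2}.
\]
So the inner sum in \eqref{eq:V2} is at most $(1+|z|)\mathcal D(\phi)$ in
absolute value. It remains to show that $\sum_z(1+|z|)|K_i(z)|<\infty$.

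We have $|j_i(0)|\le C(1+\rho(0))$, and $j_i(0;\sigma)$ is unchanged by any
modification of heights outside
$W(\sigma)=[-1,\rho(0;\sigma)]\times[-1,1]$. So a jump which changes $j_i(0)$
flips a face of $W(\sigma)$ and a face of $W(\sigma^z)$. Bound the difference
in $K_i(z)$ by the sum of the absolute values of its terms, and apply
\eqref{eq:reverse} to the term with $\sigma^z$. We obtain a sum over the jumps
out of or into $\sigma$ which flip a face $f\in W(\sigma)$. For a given $f$,
all these jumps lie in the run of $f$. Hence there are at most $2\rho(f)$ of
them, and their seeds satisfy $|z|\le|f|+\rho(f)$. With
$M_f=\max(\rho(0),\rho(f))$, we get
\begin{align*}
\sum_z(1+|z|)|K_i(z)|
&\le C\sum_{f\in\Z\times[-1,1]}\mu\bigl[(1+M_f)^3;\ |f|\le M_f+2\bigr]\\
&\le2C\sum_{f\in\Z\times[-1,1]}\mu\bigl[(1+\rho)^3;\ |f|\le\rho+2\bigr].
\end{align*}
The last sum is finite because $\mu[\rho^4]<\infty$.
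\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}\,(ii)]
Start the $\phi$-solution from $\mu$ and kill it at rate $V^+=\max(V,0)$. Let
$\mathsf Q$ be the jump kernel of $G_\phi$, and let $k=\mathsf Q1+V^+$. Then
$\mu\mathsf Q\le k\mu$. The law $\nu_t$ of the surviving process is the
increasing limit of the iteration
\[
\nu_t\longmapsto e^{-kt}\mu+\int_0^te^{-k(t-s)}(\nu_s\mathsf Q)\,ds
\]
started from zero. This iteration preserves the bound $\nu_t\le\mu$. So the
probability of being killed before time $T$ is at most $T\mu[|V|]$.

It follows that, for $t\le T$, the law of the process without killing is within
$T\mu[|V|]$ of $\mu$ in total variation. Also, a given face is flipped before
time $T$ by a jump longer than $\ell$ with probability at most
\[
T\mu[|V|]+T\mu[rn;\ n>\ell].
\]
Since $\Z^2$ is recurrent, there are finitely supported functions $\phi_L$ with
values in $[0,1]$, equal to $1$ on $B_L$, such that $\mathcal D(\phi_L)\to0$.
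The $\phi_L$-solutions seen from a uniform point of $B_L$ form an approximating
sequence. By Lemmas~\ref{lem:MW} and~\ref{lem:limit}, a subsequence converges
to a translation invariant solution which has law $\mu$ at all times. This
solution is regular, so $\mu P_t=\mu$. The last claim of (ii) is
Lemma~\ref{lem:EFP}.
\end{proof}

\subsection{Extremal slopes}

\begin{proof}[Proof of Theorem \ref{thm:stat}\,(iii)]
Let $\mathcal K$ be the set of maximizers in the definition of
$\Sigma(\sfs,\sft)$. It is nonempty, convex, and compact. We first check that
$\mathcal K=\GG(\sfs,\sft)$ by the usual variational arguments
(cf.\ \cite{She}, \cite{LaT}).

The function $\Sigma$ has a supporting plane at $(\sfs,\sft)$. So each
$\nu\in\mathcal K$ maximizes, over all translation invariant measures, the sum
of $\mathcal F$ and a linear function of the edge densities. By the
Lanford--Ruelle theorem, a measure on a shift of finite type which maximizes
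entropy plus the mean of a local function is Gibbs for that function
\cite[Theorem 4.2]{Rue}. The linear term does not affect the Gibbs property, so
$\nu$ is Gibbs. By the ergodic decomposition,
$\Sigma(\sfs,\sft)\ge\nu[\Sigma(\mathbf s,\mathbf t)]$. Hence
$(\mathbf s,\mathbf t)$ almost surely lies in the convex set where $\Sigma$
touches the supporting plane. Its mean is an extreme point of this set, so it
is deterministic. Thus $\mathcal K\subset\GG(\sfs,\sft)$.

For a translation invariant Gibbs measure $\mu$ we have
$\mathcal F(\mu)=\lim L^{-2}\mu[\log Z_{B_L}]$, where $Z_{B_L}$ is the partition
function with the sampled boundary conditions. Indeed, the boundary has entropy
$O(L)$. Take $\mu,\nu\in\GG(\sfs,\sft)$ and independent samples $h,g$ of them,
both vanishing at the origin. Let $B'$ be $B_L$ enlarged by
$\lceil\theta L\rceil$ on each side. By \eqref{eq:linear} and \eqref{eq:glue},
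with probability tending to $1$ some filling of $B'$ with the boundary
conditions of $h$ agrees with $g$ on all faces touching $B_L$. Then
$Z_{B'}(h)\ge e^{-C\theta L^2}Z_{B_L}(g)$. All the logarithms are $O(L^2)$, so
$\mathcal F(\mu)\ge\mathcal F(\nu)$ upon letting $L\to\infty$ and $\theta\to0$.
Therefore $\mathcal F$ is constant on $\GG(\sfs,\sft)$, and this set equals
$\mathcal K$.

Now take any $\mu\in\mathcal K$ and put
$\nu_j=j^{-1}\int_0^j\mu P_t\,dt\in\mathcal K$. Along a subsequence,
$\nu_j\to\nu\in\mathcal K$, and then $\nu_jP_t\to\nu$ for every $t$. The
regular solutions started from $\nu_j$ form an approximating sequence. By
Theorem~\ref{thm:rate}, $\E I^j_K(f,T)\le CT$. Lemmas~\ref{lem:limit}
and~\ref{lem:corners} give a limiting solution which has law $\nu$ at all
times. It is regular, so $\nu$ is stationary.
\end{proof}

\begin{proposition}
For the stochastic six vertex model, there are infinitely many extremal slopes
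in $(0,1)^2$ outside the closed lens bounded by \eqref{eq:KPZ} and its mirror
image.
\end{proposition}
\begin{proof}
Here $a_1=a_2=1$. Put $\Theta=\Sigma+\sft\log b$. On the boundary of the square
the paths are straight and the entropy vanishes, so $\Theta\ge-C\sfs$ there.
The stochastic weights of all fillings of $B_L$ sum to $4^L$. Replacing them by
$a,b,c$ changes the mean logarithm of the weight by a multiple of $\sfs-\sft$.
Hence $\Sigma\ge-C|\sfs-\sft|$. Since $\sft\le\sfs/u$ on the closed lens, we
have $\Theta\ge-C\sfs$ on it too.

If there were only finitely many other extremal slopes, this bound would hold
at all extremal slopes. It would then hold everywhere, because each point of
the graph of $\Sigma$ is a convex combination of points of the graph over
extremal slopes. To see that it fails, place a path in every second row. Cut
the plane into slabs of width $k$, and let each path make one step up in each
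slab, at independent uniform positions. After a random translation, this gives
an invariant measure of slope $(\frac1{2k},\frac12)$ with
$\mathcal F=\frac{\log k}{2k}+\frac12\log b+O(\frac1k)$. So
$\Theta/\sfs\to-\infty$ along these slopes.
\end{proof}

\subsection{Limits of torus measures}

For $c\ge\max(a,b)$ all interior slopes are extremal
\cite[Theorem 13.16]{LaT}. To obtain stationary \emph{pure} states, we use the
martingale concentration argument of \cite{CEP}.

\begin{proof}[Proof of Theorem \ref{thm:stat}\,(iv)]
In terms of the heights of the four adjacent faces, the weight of a vertex is
\[
c\,(a/c)^{|h_{\mathrm{NW}}-h_{\mathrm{SE}}-1|}\,
(b/c)^{|h_{\mathrm{NE}}-h_{\mathrm{SW}}|}.
\]
Both factors are log-concave functions of a height difference. Lift torus
configurations to height functions with fixed increments along the two periods.
The total weight then satisfies $w(h\vee h')\,w(h\wedge h')\ge w(h)\,w(h')$,
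and it is invariant under adding constants. By Holley's inequality \cite{Hol},
the law of $h$ given its values at some faces is stochastically increasing in
these values.

Put $h(0,0)=0$ and reveal $h(1,0),\dots,h(n,0)$ one at a time. Each step has at
most two outcomes, which differ by $1$. The conditional law given the larger
outcome lies stochastically between the law given the smaller one and its shift
by $1$. So the conditional mean of $h(n,0)$ changes by at most $1$ at each
step. By Azuma's inequality and translation invariance, a limit point $\mu$
satisfies
\[
\mu\bigl(|h(0,0)-h(n,0)-\sfs n|>\theta n\bigr)\le2e^{-\theta^2n/2}.
\]
The same argument applies in the vertical direction. The measure $\mu$ is
translation invariant and Gibbs, so it belongs to $\GG(\sfs,\sft)$, and it
satisfies \eqref{eq:EFP} for every $\alpha$. By Lemma~\ref{lem:EFP}, $\rho^4$
is integrable under $\mu$, and hence under almost every ergodic component. It
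remains to apply part (ii).
\end{proof}

\end{document}
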